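\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nb}[1]{\|#1\|_{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rem}{rem}
\title{A short proof of polygonal Szeg\H{o}--Weinberger stability\\
for $n\ge200$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compare a simple polygon $P$ having at most $n$ sides with the regular
$n$-gon $R_n$ of equal area. For $n\ge200$ we prove that the Neumann deficit
$|P|(\mu_1(R_n)-\mu_1(P))$ is at least $1/(200n)$ times the square of the
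relative symmetric difference between $P$ and the best placed copy of $R_n$.
In this range the result contains the extremal theorem of Luo--Xie and Wang,
and it improves the constant $1/(60n^5)$ in Wang's stability theorem. The
proof is self-contained and treats convex and nonconvex polygons together.
It does not cover $3\le n\le199$, so it simplifies only part of Wang's theorem.
\end{abstract}

\section{Introduction}
Let $\mu_1(P)$ be the smallest positive Neumann eigenvalue of a simple polygon
$P$, and let $F(P)=|P|\mu_1(P)$. This product is unchanged by similarities.

Among planar domains $F$ is largest for the disk, by the theorems of
Szeg\H{o} \cite{Szego} and Weinberger \cite{Weinberger}. The sharp
quantitative form is due to Brasco and Pratelli \cite{BP}. The analogous
statement for $n$-gons was conjectured in \cite[Conjecture~6.36]{LSH}. It was
known for triangles \cite{LS} and convex quadrilaterals \cite{EO} before Luo
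and Xie \cite{LX} and Wang \cite{W} proved it for all $n$.

The distance from $P$ to the regular polygon is measured by
\[
 \mathcal A_n(P)=\inf\bigl\{|P\mathbin\triangle R|/|P| :
 R\text{ is a regular $n$-gon with }|R|=|P|\bigr\}\le2 .
\]
The main theorem of \cite{W} is the inequality
$F(R_n)-F(P)\ge c_n\mathcal A_n(P)^2$ for all $n\ge3$, with explicit constants.
For $n\ge10$ the constant is $c_n=1/(60n^5)$. We prove the following.

\begin{theorem}[Quantitative stability]\label{thm:stab}
If $n\ge200$ and $P$ is a simple polygon with at most $n$ sides, then
\[
 F(R_n)-F(P)\ge\frac{\mathcal A_n(P)^2}{200\,n}.
\]
\end{theorem}

The extremal comparison is proved along the way and is not assumed.

\begin{theorem}\label{thm:ext}
Under the same hypotheses $F(P)\le F(R_n)$, and the inequality is strict unless
$P$ is a regular $n$-gon.
\end{theorem}

\emph{These results fall short of the full theorem of \cite{W}.} We prove
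nothing for $3\le n\le199$, and for those values we know no simpler proof than
the existing ones. For $n\ge200$ the argument below replaces the proof in
\cite{W} entirely. It also gives all polygons a constant of order $n^{-1}$,
which \cite{W} obtains only inside a window of sector angles and radii.

Our starting point is taken from \cite{LX} and \cite{W}. The eigenfunctions of
$R_n$ are written as a Bessel field plus a correction, and the correction is
moved to each triangle of a fan by a linear map. From the treatment of five to
nine sides in \cite{W} we also take the idea that one irregular sector can pay
for using an inexact field on the whole fan. Odd corrections along the sides
appear in work of Cheng and Zhang on the Steklov problem \cite{CZ}. Dividing a
nonconvex polygon into cells on distinct sides is the method of \cite{WD} for
the Dirichlet problem. Summing a supporting inequality over a fan goes back to
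Fejes T\'oth \cite{FT}. Lemmas~\ref{lem:center} and~\ref{lem:disk} are
quantitative versions of the proofs of Szeg\H{o} and Weinberger, in the manner
of Nadirashvili (see \cite[Theorem~4.2]{BD}) and of \cite{BP}.

Both \cite{LX} and \cite{W} exclude polygons with a missing convex vertex by a
separate argument, and both need precise estimates of $F(R_n)$. The proof in
\cite{LX} is partly computer-assisted. The proof in \cite{W} also confines
every sector to a narrow window, using conformal radii of triangles. None of
these steps is needed here.

\subsection*{Structure of the proof}
Three observations shorten the argument.
\begin{enumerate}
\item The correction is the sum of a radial part and a part that vanishes on
the legs of the sector. The radial part has much less energy, and the other
part can be used or omitted on each triangle independently
(Section~\ref{sec:reg}).
\item In terms of the Gram matrix of the linear map, the energy of the
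transported correction is affine except for one squared curl. A single Taylor
estimate therefore handles angle, scale and skew (Section~\ref{sec:tri}).
\item The part of $P$ visible from the center is a fan of at most $n$
triangles. On each hidden pocket we freeze the phase of the trial field, and
the pocket then contributes with the favorable sign
(Sections~\ref{sec:fan} and~\ref{sec:sum}).
\end{enumerate}

\paragraph{Scales and notation.}
Throughout, $n\ge200$ and $b=\pi/n$. Decimals are exact, and vectors are
identified with complex numbers when convenient. The first three positive
Neumann eigenvalues of the unit disk $\DD$ are $\lambda,\lambda$ and
$(j'_{2,1})^2>9.3$, where $\lambda=(j'_{1,1})^2\in(3.3899,3.39)$. Put
$c=\lambda-1$. We scale $R=R_n$ so that $\mu_1(R)=\lambda$, and $P$ so that
$|P|=|R|$. The deficit is
\[
 \delta=F(R)-F(P)=|P|(\lambda-\mu_1(P)),
\]
whose sign is not yet known. Adding the Rayleigh inequalities for the two
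components of a field $V\in H^1(P;\mathbb R^2)$ with mean $\overline V$ gives
\begin{equation}\label{eq:ray}
 \mu_1(P)\int_P|V-\overline V|^2\le\int_P|\nabla V|^2 .
\end{equation}
We also use the Payne--Weinberger inequality \cite{PW}: a bounded convex planar
domain satisfies $\mu_1\ge\pi^2/\mathrm{diam}^2$.

\part{The extremal comparison}
\section{The truncated Bessel field}
Define
\[
 K(s)=\frac{J_1(\sqrt{\lambda s})}{\sqrt s\,J_1(\sqrt\lambda)}
 \quad(0\le s\le1.02),\qquad
 K(s)=K(1.02)\sqrt{1.02/s}\quad(s\ge1.02),
\]
and put $k=K+2sK'$ and $B(x)=K(|x|^2)x$. The modulus of $B$ is
$g(r)=rK(r^2)$, and $g'(r)=k(r^2)$. For $s=|x|^2\le1.02$ we have
$\Delta B+\lambda B=0$ and
\[
 4sK''+8K'+\lambda K=0,\qquad k'=-K'-\lambda K/2,\qquad K(1)=1,\quad k(1)=0 .
\]
The power series shows that $K$ is decreasing and convex there, with
$K'(0)>-.68$. Hence
\begin{equation}\label{eq:in}
 K\ge1,\qquad -.68<K'\le-\tfrac12,\qquad k\ge1-s\qquad\text{on }[0,1].
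\end{equation}
Expansion at $s=1$ gives, on $I=[.98,1.02]$,
\begin{equation}\label{eq:K}
\begin{gathered}
 .99\le K\le1.011,\qquad .496\le-K'\le.504,\qquad .15\le K''\le.16,
 \qquad |K'''|\le.1,\\
 1.18\le-k'\le1.21,\qquad |k''|\le.72 .
\end{gathered}
\end{equation}
It follows that $0\le g\le1$ and $k\ge-.025$ everywhere, and that
\begin{equation}\label{eq:gout}
 g(r)\ge.98,\qquad |g'(r)|\le.22\qquad(r\ge.92).
\end{equation}
The density $|\nabla B|^2-\lambda|B|^2$ equals $W(|x|^2)$, where
$W=k^2+K^2-\lambda sK^2$. On $[0,1.02]$ one has $W=(2sKk)'$, so
$\int_0^1W=0$. Also $W(1)=-c$. Set
\[
 \Lambda(s)=\frac1s\int_1^s(W+c),\qquad\text{so that}\quad
 \Lambda(1)=\Lambda'(1)=0 .
\]

\begin{lemma}\label{lem:W}
We have $W+c\ge1-s$ for $s\le1$ and $W+c\le-.84(1-1/s)$ for $s\ge1$. Moreover
\[
 \Lambda(s)\le-.4(1-1/s)^2\quad(s\ge.8),\qquad
 -1.25\le\Lambda''\le-.76\quad\text{on }I .
\]
\end{lemma}
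\begin{proof}
Below $1.02$ we have $W'=2KK'-2k(K'+\lambda K)$. This is at most $-1$ on
$[0,1]$, and it lies in $[-1.17,-.84]$ on $I$. At $1.02$ the function $W$ jumps
down, and afterwards $W'\le-.99/s^2$. Integration gives the bounds on $W+c$.
A second integration gives the bound on $\Lambda$, using
$s-1-\log s\ge(s-1)^2/(2s)$ for $s\ge1$. Finally
$\Lambda''=W'/s-2(W+c)/s^2+2\Lambda/s^2$, and on $I$ we have
$|W+c|\le.0234$ and $|\Lambda|\le.0003$.
\end{proof}

Let $T$ be a triangle with apex at the origin. Parametrize its base affinely by
$t\in[-1,1]$, and let $s(t)$ be the squared distance of the base point from the
origin. Write $\E$ for the average over $t$, and $\nb f^2=\E f^2$. Along the
base the polar angle satisfies $d\theta=|T|\,dt/s(t)$. Thus, with $p=\E(1/s)$,
the apex angle is $2|T|p$ and
\begin{equation}\label{eq:polar}
 \int_T\bigl(W(|x|^2)+c\bigr)\,dx=|T|\bigl(cp+\E\Lambda(s)\bigr).
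\end{equation}

\section{The correction on a regular sector}\label{sec:reg}
Center $R$ at the origin, and let $T_0=\{0<x_1<d,\ |x_2|<x_1\tan b\}$ be one of
its sectors. Put $\ell=d\tan b$. The base is $t\mapsto(d,\ell t)$, so
$s_0(t)=d^2+\ell^2t^2$. Write $\av f$ for the average over $T_0$, and set
\[
 \|f\|^2=\av{|f|^2},\qquad
 Q(\Phi,\Psi)=\av{\nabla\Phi:\nabla\Psi-\lambda\Phi\cdot\Psi},\qquad
 Q(\Psi)=Q(\Psi,\Psi).
\]
Call $\Psi\in H^1(T_0;\mathbb R^2)$ \emph{symmetric} if $\Psi_1$ is even in
$x_2$, $\Psi_2$ is odd in $x_2$, and $\Psi$ is radial on both legs. Rotations
extend such a field to an $H^1$ field on $R$ with mean zero. Therefore
$Q(\Psi)\ge0$.

\begin{lemma}\label{lem:U}
We have $.983<s_0<1.018$ and $\ell<.016$. If $\Psi$ is symmetric and
$\av{\Psi_1}=0$, then
\begin{equation}\label{eq:PW}
 \lambda\|\Psi\|^2\le.35\|\nabla\Psi\|^2 .
\end{equation}
There is a symmetric field $U$, smooth near the origin, such that
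$\av{U_1}=\av{B_1}$ and $Q(U,\Psi)=0$ for all symmetric $\Psi$.
\end{lemma}
\begin{proof}
Let $\varrho(\theta)\in[d,d\sec b]$ be the radial function of $R$. Map $\DD$
onto $R$ by $re^{i\theta}\mapsto r\varrho(\theta)e^{i\theta}$. In polar frames
the derivative is $\varrho$ times a shear with entry at most $\tan b$. So $d^2$
times a Rayleigh quotient on $R$ agrees with the corresponding quotient on
$\DD$ up to a factor $1.017$. The min--max principle gives
$1/1.017\le d^2\le1.017$ and $\mu_3(R)>8.9$. The bounds on $s_0$ and $\ell$
follow, and the Payne--Weinberger inequality on $T_0$ gives \eqref{eq:PW}.

The map commutes with multiplication by $\zeta=e^{2\pi i/n}$. Hence the lowest
eigenvalue of $R$ among complex functions with $U(\zeta z)=\zeta U(z)$ is below
$3.6$. The real and imaginary parts of an eigenfunction $U$ in this class are
independent. They therefore span the first eigenspace, and $U$ is unique up to
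a complex factor. Choose the factor so that $U(\bar z)=\overline{U(z)}$. Then
$U$ is symmetric, and its weak equation gives $Q(U,\Psi)=0$. Since $Q(U)=0$,
inequality \eqref{eq:PW} excludes $\av{U_1}=0$. A real factor now gives
$\av{U_1}=\av{B_1}$.
\end{proof}

The correction $D=U-B$ has mean zero on $T_0$. We split it as
\[
 D=Z+Y,\qquad Z=u\,x,\quad u=D_1/x_1,\qquad Y=\varphi\,e_2 .
\]
Here $u$ is even in $x_2$ and bounded near the origin, while $\varphi$ is odd
and vanishes on the legs. Both $Z$ and $Y$ are symmetric and have mean zero.
Put $A=\|\nabla\varphi\|$ and $N=\|\nabla Z\|$. The identity
$|\nabla(ux)|^2=\operatorname{div}(u^2x)+|x|^2|\nabla u|^2$ gives
\begin{equation}\label{eq:N}
 N^2=2\nb u^2+\bigl\||x|\nabla u\bigr\|^2 .
\end{equation}

If $L$ is linear with $\det L>0$ and $T=LT_0$, we transport a field by
$\Psi_T(Lx)=L\Psi(x)$.

\begin{lemma}[Flux and trace on the base]\label{lem:flux}
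\textup{(a)} Let $\Psi=fx+\psi e_2$ be symmetric, with $\psi=0$ on the legs.
If $s\le1.02$ on the base of $T=LT_0$, then
\[
 \frac1{|T|}\int_T(\nabla B:\nabla\Psi_T-\lambda B\cdot\Psi_T)
 =2\,\E\bigl[f\,k(s)+\psi\,K'(s)s'/\ell\bigr],\qquad s'=ds/dt .
\]
\textup{(b)} Let $\psi\in H^1(T_0)$ be continuous at the origin. Suppose that
$\psi$ is even in $x_2$, or that it is odd and vanishes on the legs. Then
$\nb{\psi-\E\psi}\le.41\sqrt\ell\,\|\nabla\psi\|$.
\end{lemma}
\begin{proof}
(a) Apply Green's formula with $\partial_\nu B=K\nu+2K'(x\cdot\nu)x$. On the
legs this vector is normal and $\Psi_T$ is radial, so the legs contribute
nothing. On the base, $\nu\cdot Le_2=0$ and $x\cdot Le_2=s'/(2\ell)$, and the
length of the base times $x\cdot\nu$ is $2|T|$.

(b) Write $x=\sigma(d,\ell t)$, so that the normalized area element is
$\sigma\,d\sigma\,dt$. Let $m(\sigma)$ be the variance of $\psi$ in $t$. Under
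either hypothesis, Wirtinger's inequality gives
$\pi^2m\le\E(\partial_t\psi)^2$. Hence
$m'\le(2/\pi)(\E(\partial_t\psi)^2\,\E(\partial_\sigma\psi)^2)^{1/2}$. Insert
$\partial_t=\ell\sigma\partial_2$ and
$\partial_\sigma=d\,\partial_1+\ell t\,\partial_2$, and integrate from
$m(0)=0$. This gives $m(1)\le(\ell/\pi)(d/2+\ell)\|\nabla\psi\|^2$.
\end{proof}

\begin{proposition}[Size of the two parts]\label{prop:D}
We have
\[
 .37\ell^{3/2}\le A\le.49\ell^{3/2},\qquad N\le1.6\ell^{5/2},\qquad
 Q(Z)\le1.6\ell^5,
\]
\[
 |Q(B,Y)+A^2|\le1.14\ell^5,\qquad Q(D)\le.242\ell^3,\qquad
 |s_0-1|\le.7\ell^2 .
\]
In particular $3.141\le n\ell\le3.143$.
\end{proposition}
\begin{proof}
\emph{The quadratic terms.}
Let $\psi$ be odd in $x_2$ and vanish on the legs. Wirtinger's inequality on
vertical segments gives $\|\psi/x_1\|\le(\tan b/\pi)\|\nabla\psi\|$. Together
with \eqref{eq:PW}, this yields
\[
 (1-\lambda\ell^2/\pi^2)A^2\le Q(Y)\le A^2,\qquad .65N^2\le Q(Z)\le N^2 .
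\]
Integration by parts in $x_2$ gives
$Q(Z,\psi e_2)=\av{x_2\nabla u\cdot\nabla\psi-\psi\,\partial_2u-\lambda x_2u\psi}$.
By \eqref{eq:N} and \eqref{eq:PW},
\begin{equation}\label{eq:cross}
 |Q(Z,\psi e_2)|\le(1+1/\pi+.006)\tan b\;N\|\nabla\psi\|
 \le1.34\,\ell N\|\nabla\psi\| .
\end{equation}
Consequently $Q(D)\ge.62(A^2+N^2)$.

\emph{The linear terms.}
Put $\bar k=\E k(s_0)$. Lemma~\ref{lem:flux}(a) gives
$Q(B,Y)=4\ell\,\E[\varphi K'(s_0)t]$ and $Q(B,Z)=2\E[uk(s_0)]$. The variance of
$s_0$ is $4\ell^4/45$. Apply Lemma~\ref{lem:flux}(b) to $\varphi$ and to $Z_1$,
and use \eqref{eq:K} and \eqref{eq:N}. We obtain
\begin{equation}\label{eq:loads}
 |Q(B,Y)|\le.48\ell^{3/2}A,\qquad
 |Q(B,Z)|\le(\sqrt2\,|\bar k|+.3\ell^{5/2})N .
\end{equation}
Since $Q(U,\cdot)=0$, we have
\[
 Q(D)=-Q(B,D)=Q(B)=2\E[K(s_0)k(s_0)] .
\]
The last expression is at most $.05$, so $N\le.284$. The covariance of $K(s_0)$
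and $k(s_0)$ is at most $.055\ell^4$ in absolute value, so
$\sqrt2\,|\bar k|\le.72Q(D)+.08\ell^4$. Now \eqref{eq:loads} gives
\[
 Q(D)\le.21Q(D)+.49\ell^{3/2}\sqrt{Q(D)/.62}.
\]
Thus $Q(D)\le.63\ell^3$, $|\bar k|\le.33\ell^3$ and
$|Q(B,Z)|\le.36\ell^{5/2}N$. Moreover
\[
 1.18|s_0-1|\le|k(s_0)|\le|\bar k|+1.21\cdot\tfrac23\ell^2,
\]
which proves the bound on $s_0$ and hence the bounds on $n\ell$.

\emph{Upper bounds.}
The equations $Q(B+Y+Z,Y)=0$ and $Q(B+Y+Z,Z)=0$ imply
\[
 .9999A\le.48\ell^{3/2}+1.34\ell N,\qquad
 .65N^2\le Q(Z)\le(.36\ell^{5/2}+1.34\ell A)N .
\]
Solving, we find $A\le.481\ell^{3/2}$, $N\le1.55\ell^{5/2}$ and
$Q(Z)\le1.6\ell^5$. The bounds on $Q(B,Y)+A^2$ and $Q(D)$ follow from
$Q(B,Y)=-Q(Y)-Q(Z,Y)$ and \eqref{eq:cross}.

\emph{Lower bound.}
In the coordinates $(\sigma,t)$ take $\psi=\sigma^j(t-t^3)$ with $j=3/\ell$.
Then
\[
 \|\nabla\psi\|^2=\frac{8j^2+8j+44}{105jd^2}+\frac4{5j\ell^2}\le\frac{.501}\ell,
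 \qquad |Q(B,\psi e_2)|\ge4\ell\cdot.496\cdot\tfrac2{15}.
\]
On the other hand
$|Q(B,\psi e_2)|=|Q(D,\psi e_2)|\le(A+1.34\ell N)\|\nabla\psi\|$. This gives
$A\ge.37\ell^{3/2}$.
\end{proof}

\section{A supporting inequality for one triangle}\label{sec:tri}
Let $T=LT_0$, and write
\[
 G=L^{\top}L=\begin{pmatrix}a_1&w\\w&a_2\end{pmatrix},\qquad
 q=\det L=\frac{|T|}{|T_0|},\qquad
 s(t)=d^2a_1+2d\ell wt+\ell^2a_2t^2,\qquad v=s-s_0 .
\]
The Legendre expansion of a quadratic polynomial $f$ on $[-1,1]$ gives
\begin{equation}\label{eq:leg}
 \max|f|\le3\nb f,\qquad |f(0)|\le\tfrac32\nb f,\qquad
 \nb{f'}\le\sqrt{15}\,\nb f .
\end{equation}
Call $T$ \emph{admissible} if $q\ge1/5$ and $\nb{s-1}^2\le8\ell^3$. In that case
$s$ takes its values in $I$, and $\nb v\le3\ell^{3/2}$. The triangle $T_0$ is
admissible.

Let $\Psi$ be either $D$ or $Y$. On $T$ we use the field $V=B+\Psi_T$ if $T$ is
admissible, and $V=B$ otherwise. Define $\Xi_\Psi(T)$ by
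\begin{equation}\label{eq:Xi}
 \int_T(|\nabla V|^2-\lambda|V|^2+c)=|T|\bigl(cp+\Xi_\Psi(T)\bigr).
\end{equation}
By \eqref{eq:polar}, $\Xi_\Psi(T)=\E\Lambda(s)$ when $T$ is not admissible. For
$T_0$ the value of $p$ is $p_0=\pi/|R|$. Since $B+D=U$ and $B+Y=U-Z$,
\begin{equation}\label{eq:Xi0}
 \Xi_D(T_0)=-c\,\frac{\pi-|R|}{|R|}=\E\Lambda(s_0)-Q(D)\in[-.25\ell^3,0],\qquad
 \Xi_Y(T_0)=\Xi_D(T_0)+Q(Z).
\end{equation}
In particular $1-5\cdot10^{-7}\le|R|/\pi\le1$.

\begin{proposition}\label{prop:tri}
For each choice of $\Psi$ there are constants $\gamma$ and $C$, with
$|\gamma|\le1.7\ell^2$ and $.23\ell^3\le C\le1.1\ell^3$, such that the excess
\[
 \mathcal E(T)=\Xi_\Psi(T)-\Xi_\Psi(T_0)-\gamma(p-p_0)-C(1/q-1)
\]
has the following properties.
\begin{enumerate}
\item[\textup{(a)}] If $T$ is admissible, then
$\mathcal E(T)\le-.2\nb v^2-C(q-1)^2/q$.
\item[\textup{(b)}] If $T$ is not admissible and $s\ge.8$ on its base, then
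$q\,\mathcal E(T)\le-.11\ell^3$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The functional in terms of $G$.}
A $2\times2$ matrix $M$ satisfies $|M|^2=\tr(M^2)+(M_{21}-M_{12})^2$. Applied to
$M=L\nabla\Psi L^{-1}$, this gives
\[
 |\nabla\Psi_T|^2=\tr\bigl((\nabla\Psi)^2\bigr)+q^{-2}(\curl G\Psi)^2,\qquad
 \curl G\Psi=w(\partial_1\Psi_1-\partial_2\Psi_2)
 +(a_2\partial_1\Psi_2-a_1\partial_2\Psi_1).
\]
The first bracket is even in $x_2$ and the second is odd. Put
\[
 E_1=\|\partial_1\Psi_2\|^2,\qquad E_2=\|\partial_2\Psi_1\|^2,\qquad
 \tau=\|\partial_1\Psi_1-\partial_2\Psi_2\|^2,
\]
\[
 \omega=\frac{\|a_2\partial_1\Psi_2-a_1\partial_2\Psi_1\|^2}{a_1a_2}
 =E_1\frac{a_2}{a_1}+E_2\frac{a_1}{a_2}+\text{const}.
\]
Since $a_1a_2=q^2+w^2$, equation \eqref{eq:polar} and Lemma~\ref{lem:flux}(a)
give, for admissible $T$,
\begin{equation}\label{eq:formula}
\begin{split}
 \Xi_\Psi={}&\E\Lambda(s)+4\,\E\bigl[uk(s)+\varphi K'(s)s'/\ell\bigr]\\
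 &+\av{\tr((\nabla\Psi)^2)-\lambda\Psi\cdot G\Psi}
 +\omega+(\tau+\omega)\frac{w^2}{q^2}.
\end{split}
\end{equation}
Here $u$ is replaced by zero when $\Psi=Y$. For either choice,
Section~\ref{sec:reg} gives
\begin{equation}\label{eq:data}
\begin{gathered}
 \nb\varphi\le.21\ell^2,\qquad \nb u\le1.14\ell^{5/2},\qquad
 \lambda\|\Psi\|^2\le1.6\ell^5,\\
 E_1\le A^2+1.6\ell^5\le.25\ell^3,\qquad E_2\le2.56\ell^5,\qquad
 \tau\le.28\ell^3 .
\end{gathered}
\end{equation}

\emph{Choice of the constants.}
At $G=\mathrm{Id}$ the $w$-derivatives of $\Xi_\Psi$, $p$ and $q$ vanish by
parity. Let $\Xi_j$ and $p_j$ denote the derivatives with respect to $a_j$ at
that point. Define $\gamma$ and $C$ by
\[
 \Xi_j=\gamma p_j-C/2\qquad(j=1,2).
\]
Then $\mathcal E$ and its differential vanish at $G=\mathrm{Id}$.
Differentiating \eqref{eq:formula} and evaluating at $s_0$ gives
\begin{align*}
 \Xi_1&=d^2\,\E[\Lambda'+4uk'+8\ell t\varphi K'']-\lambda\|\Psi_1\|^2-E_1+E_2,\\
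 \Xi_2&=\ell^2\,\E[t^2(\Lambda'+4uk'+8\ell t\varphi K'')]
        -\lambda\|\Psi_2\|^2+E_1-E_2+2Q(B,Y).
\end{align*}
We have $|\Lambda'(s_0)|\le.875\ell^2$. Hence \eqref{eq:data} and
Proposition~\ref{prop:D} yield
\[
 |\Xi_1|\le1.6\ell^2,\qquad A^2-.75\ell^4\le-\Xi_2\le2A^2+.75\ell^4 .
\]
Also $|p_1+1|\le.001$, and $\rho=p_2/p_1$ lies in $(0,.34\ell^2)$. Eliminating
$\gamma$ gives $(1-\rho)C/2=-\Xi_2+\rho\,\Xi_1$. The right side lies between
$A^2-1.3\ell^4$ and $2A^2+1.3\ell^4$. This proves the bounds on $C$, and the
equation with $j=1$ then gives the bound on $\gamma$.

\emph{Admissible triangles.}
Write $\rem f$ for the difference between a function of $G$ and its first-order
Taylor polynomial at the identity. Then
$\mathcal E=\rem\Xi_\Psi-\gamma\rem p-C\rem(1/q)$. From \eqref{eq:leg} and
\[
 \nb v^2=(\E v)^2+\tfrac43d^2\ell^2w^2+\tfrac4{45}\ell^4(a_2-1)^2
\]
we obtain
\[
 |a_1-1|\le1.51\nb v,\qquad \ell^2|a_2-a_1|\le3.37\nb v,\qquad
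 \ell^2w^2\le.76\nb v^2 .
\]
Thus $|a_1-1|\le.01$ and $w^2\le.11$. Since $a_1a_2=q^2+w^2$ and $q\ge1/5$,
\[
 1/a_2\le25.25,\qquad a_1/a_2\le25.6,\qquad a_2/(a_1q^2)\le3.83 .
\]
We take the terms of \eqref{eq:formula} in order.

By Lemma~\ref{lem:W}, $\rem\E\Lambda(s)\le-.38\nb v^2$.

Every polynomial on the segment from $s_0$ to $s$ takes its values in $I$, so
Markov's inequality bounds its derivative by $.08$. By \eqref{eq:K},
\eqref{eq:leg} and \eqref{eq:data}, the remainder of the second term is at most
\[
 2\nb u(.72)\nb{v^2}
 +\frac{2\nb\varphi}\ell\Bigl((.1)(.08)\nb{v^2}+2(.16)\nb{vv'}\Bigr)
 \le.026\nb v^2 .
\]

The third term is affine in $G$. The remainder of the fourth is exactly
\[
 \rem\omega=E_1\frac{(a_2-a_1)(1-a_1)}{a_1}
 +E_2\frac{(a_2-a_1)(a_1-1)}{a_2}+E_2\frac{(a_2-a_1)^2}{a_2}.
\]
The first two summands together are at most $.023\nb v^2$. The last is at most
$37E_2(\sqrt{a_2}-\sqrt{a_1})^2\le(C/2)(\sqrt{a_2}-\sqrt{a_1})^2$.

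For the fifth term, use $\omega\le2E_1a_2/a_1+2E_2a_1/a_2$. This gives
$(\tau+\omega)/q^2\le10\ell^3$, so the term is at most
$7.6\ell\nb v^2\le.122\nb v^2$.

Finally, $\rem p=\E[v^2/(ss_0^2)]$ gives $|\gamma\rem p|\le.001\nb v^2$, and
$\sqrt{a_1a_2}\ge q$ gives
\[
 \rem(1/q)=\frac1q-2+\frac{a_1+a_2}2
 \ge\frac{(q-1)^2}q+\frac{(\sqrt{a_2}-\sqrt{a_1})^2}2 .
\]
Adding these estimates proves (a), because $.38-.026-.023-.122-.001>.2$.

\emph{The other triangles.}
Lemma~\ref{lem:W} and Jensen's inequality give $\E\Lambda(s)\le-.4(p-1)^2$.
Since $|p_0-1|\le.71\ell^2$,
\[
 |\gamma(p-p_0)|\le-\tfrac12\E\Lambda(s)+\gamma^2/.8+.71\ell^2|\gamma|
 \le-\tfrac12\E\Lambda(s)+.08\ell^3 .
\]
Together with \eqref{eq:Xi0}, this gives
\[
 q\,\mathcal E(T)\le q\bigl(\tfrac12\E\Lambda(s)+.33\ell^3+C\bigr)-C .
\]
If $q<1/5$, the right side is at most $.066\ell^3-.8C\le-.11\ell^3$. Otherwise
$\nb{s-1}^2>8\ell^3$. We have $|1-1/s|\ge\min(|s-1|,.02)/1.02$ and
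$\max|s-1|\le3\nb{s-1}$. Therefore
\[
 \E\Lambda(s)\le-.384\min\bigl(\nb{s-1}^2,\ .02^2/9\bigr)\le-3\ell^3 .
\]
The bracket multiplying $q$ is then negative, and $q\,\mathcal E(T)\le-C$.
\end{proof}

\section{The center and the visible fan}\label{sec:fan}
\begin{lemma}\label{lem:center}
Suppose $\delta\le10^{-5}$. Then $P$ contains a disk $\Omega$ of radius $.98$.
Within distance $.06$ of its center there is a point $O$ with
$\int_PB(x-O)\,dx=0$.
\end{lemma}
\begin{proof}
Following Szeg\H{o}, choose a conformal map $f=\sum_{j\ge0}f_jz^j$ from $\DD$
onto $P$ with $\int_\DD B|f'|^2=0$. To find it, take any conformal map $f_*$
and consider the mean of $B((z-a)/(1-\bar az))$ with weight $|f_*'|^2$. This
mean tends to $-a$ as $|a|\to1$, so it vanishes for some $a\in\DD$. Compose
$f_*$ with the inverse of the corresponding automorphism.

The numbers
\[
 M_j=j\int_0^1s^jK^2\,ds=1-\int_0^1s^jKk\,ds
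\]
increase with $j$ and lie in $(0,1)$. By \eqref{eq:in}, $M_2-M_1\ge1/12$.
Inequality \eqref{eq:ray} for $B\circ f^{-1}$ and the area formula give
\[
 \sum_{j\ge1}j|f_j|^2M_j\le\frac{\lambda M_1}{\mu_1(P)}
 \le\frac{M_1}{1-10^{-6}},\qquad
 \sum_{j\ge1}j|f_j|^2=\frac{|P|}\pi\ge1-5\cdot10^{-7}.
\]
Hence $\sum_{j\ge2}j|f_j|^2\le1.9\cdot10^{-5}$ and $|f_1|\ge.9999$. On
$|z|=.99$, the Cauchy--Schwarz inequality gives $|f-f_0-f_1z|\le.009$. By
Rouch\'e's theorem, $P$ contains the disk $\Omega$ of radius $.98$ about $f_0$.

Let $e$ be a unit vector, and put
$h(r)=\int_\Omega e\cdot B(x-f_0+re)\,dx$ for $0\le r\le.06$. Then $h(0)=0$.
The function $\partial_e(e\cdot B)$ is a convex combination of $K$ and $k$, so
it is at least $-.025$. Its integral over $\{|x|<.9\}$ is
$.81\pi K(.81)\ge.81\pi$. Thus $h'\ge.8\pi$, and
$h(.06)\ge.048\pi>|P\setminus\Omega|$. Since $|B|\le1$, the field
$O\mapsto\int_PB(x-O)\,dx$ points inward on the circle $|O-f_0|=.06$. By
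Brouwer's theorem it has a zero inside.
\end{proof}

The next lemma is the usual description of a visibility polygon \cite{Ghosh}.

\begin{lemma}\label{lem:vis}
The part of $P$ visible from a point $O\in P$ is, up to a null set, a fan of
$m\le n$ triangles $T_i$ with apex $O$. Their bases lie on distinct sides, and
their apex angles add up to $2\pi$. Each component of the hidden part $H$ is
attached to the fan along a single segment of a ray from $O$. If $m=n$, then
$H$ is empty and the bases are the sides of $P$.
\end{lemma}
\begin{proof}
The rays through the vertices divide the directions into finitely many
intervals, and on each interval the first side met is constant. If two points
of one side are visible, the triangle they span with $O$ lies in $P$, because
$P$ is simply connected. So each side gives at most one triangle.

Inside $P$, the boundary of the fan consists of radial segments with both ends
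on $\partial P$. Each such segment divides $P$ into two pieces, one of which
contains the fan. The other pieces are the components of $H$.

If $m=n$, then $O$ is strictly on the inner side of every side line. The polar
angle then increases along all of $\partial P$, and $P$ is star-shaped about
$O$.
\end{proof}

\section{Summation over the fan}\label{sec:sum}
\begin{proposition}\label{prop:sum}
Suppose $\delta\le10^{-5}$. Then either $\delta\ge.014\ell^4$, or $P$ is a fan
of $n$ admissible triangles and
\begin{equation}\label{eq:coercive}
 \delta\ge.1S_1+.115\ell^3S_2,\qquad
 S_1=\sum_i|T_i|\nb{v_i}^2,\quad S_2=|T_0|\sum_i(q_i-1)^2 .
\end{equation}
\end{proposition}
\begin{proof}
Place the origin at the point $O$ of Lemma~\ref{lem:center}, and take the fan of
Lemma~\ref{lem:vis}. The disk $\Omega$ is visible from $O$. Hence
$|H|\le.04|P|$, and $|x|\ge.92$ on $H$ and on every base.

\emph{The trial field.}
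If $m=n$ and all the triangles are admissible, let $\Psi=D$. In every other case
let $\Psi=Y$. On each $T_i$ take the field $V$ of Section~\ref{sec:tri}. On a
component of $H$ attached along the ray of direction $\theta$, take
$V=g(|x|)e^{i\theta}$.

These pieces form a field in $H^1(P)$. When $\Psi=D$, the correction at the
point $x$ a fraction $\sigma$ of the way along a leg is
$u(\sigma d,\pm\sigma\ell)\,x$, which is the same from both sides. When
$\Psi=Y$, all the pieces equal $B$ on the legs.

Each correction has mean zero on its triangle, and $\int_PB=0$. Therefore
$|\int_PV|\le2|H|$, and
\[
 \lambda|P|\,|\overline V|^2\le4\lambda|H|^2/|P|\le.55|H| .
\]
On $H$, the bounds \eqref{eq:gout} give
$|\nabla V|^2-\lambda|V|^2+c=g'^2-\lambda g^2+c\le-.81$.

\emph{Cancellation of the linear terms.}
Put $J=\int_P(|\nabla V|^2-\lambda|V-\overline V|^2)$. In this paragraph $p_i$
and $q_i$ are the values of $p$ and $q$ for $T_i$. We have
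\[
 \sum_i|T_i|=|P|-|H|,\qquad \sum_i|T_i|p_i=\pi=|P|p_0,\qquad
 \sum_i|T_i|/q_i=m|T_0| .
\]
Add the identities \eqref{eq:Xi}, and use $c(\pi-|P|)=-|P|\,\Xi_D(T_0)$. This
gives
\[
 J\le\sum_i|T_i|\,\Xi_\Psi(T_i)-|P|\,\Xi_D(T_0)-.26|H| .
\]
Now substitute the definition of the excess. The additional multiple of $|H|$
has coefficient $\gamma p_0+C-\Xi_\Psi(T_0)$, which is less than $.001$. Hence
\begin{equation}\label{eq:sum}
 \frac J{|T_0|}\le\sum_iq_i\,\mathcal E(T_i)-(n-m)C
 +n\bigl(\Xi_\Psi(T_0)-\Xi_D(T_0)\bigr).
\end{equation}

If $\Psi=D$, the last two terms vanish, and Proposition~\ref{prop:tri}(a) gives
$J\le-.2S_1-.23\ell^3S_2$.

If $\Psi=Y$, then $m<n$ or some triangle is not admissible. By
Proposition~\ref{prop:tri}, the first two terms in \eqref{eq:sum} add up to at
most $-.11\ell^3$. The last term is $nQ(Z)\le5.03\ell^4\le.081\ell^3$. Thus
$J\le-.029\ell^3|T_0|\le-.028\ell^4$.

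\emph{The deficit.}
On an admissible triangle $a_1+a_2\le11\ell^{-1/2}$, so the mean square of
$\Psi_T$ is at most $11\ell^{-1/2}\|\Psi\|^2\le\ell^4$. Since $g\le1$, we get
$0<\int_P|V-\overline V|^2\le2|P|$. Inequality \eqref{eq:ray} says that
$\delta\int_P|V-\overline V|^2\ge-J|P|$. In both cases $J\le0$, and therefore
$\delta\ge-J/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
If $\delta\le0$, Proposition~\ref{prop:sum} forces \eqref{eq:coercive} to hold
with $\delta=S_1=0$. Then every Gram matrix is the identity. So $P$ is a fan of
$n$ triangles congruent to $T_0$, and it is regular.
\end{proof}

\part{Quantitative stability}
\section{From the deficit to the symmetric difference}
We now know that $\delta\ge0$. Polygons whose deficit is not very small can be
compared with $R$ through the disk.

\begin{lemma}\label{lem:disk}
Put $\eta=\delta+\ell^3$. If $\eta\le.09$, then $\mathcal A_n(P)^2\le4\eta$. In
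all cases $\mathcal A_n(P)^2\le45\eta$.
\end{lemma}
\begin{proof}
By Brouwer's theorem on a large disk, we can choose the origin so that
$\int_PB=0$. Then \eqref{eq:ray} and $|B|\le1$ give $\int_PW\ge-\delta$. The
function $W+c$ is nonnegative in $\DD$ and nonpositive outside, and its
integral over $\DD$ is $c\pi$. By \eqref{eq:Xi0},
\[
 \int_{P\triangle\DD}|W+c|=c\pi-\int_P(W+c)\le c(\pi-|P|)+\delta\le\eta .
\]
For $\varepsilon\le.1$, Lemma~\ref{lem:W} shows that the set
$\{|W+c|\le\varepsilon\}$ has area at most $2.4\pi\varepsilon$. Taking
$\varepsilon=\sqrt\eta/3$ gives
$|P\triangle\DD|\le2.4\pi\varepsilon+\eta/\varepsilon\le5.52\sqrt\eta$. Also
$|R\triangle\DD|\le.7\pi\ell^2\le.28\sqrt\eta$. This proves the first
assertion. The second follows from it and $\mathcal A_n\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
If $\delta>10^{-5}$, then $\eta\le1.41\delta$, and Lemma~\ref{lem:disk} gives
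$\mathcal A_n^2\le64\delta$. If $.014\ell^4\le\delta\le10^{-5}$, the same lemma
gives
\[
 \mathcal A_n^2\le4\delta\bigl(1+1/(.014\ell)\bigr)\le92n\delta .
\]

In the remaining case \eqref{eq:coercive} holds. Center $R$ at the apex of the
fan, and align one of its vertex rays with the first leg of $T_1$. Let
$\theta_i(t)$ and $\theta_i^0(t)$ be the polar angles of the base points with
parameter $t$ in the $i$th triangles of $P$ and $R$. Their derivatives are
$|T_i|/s_i$ and $|T_0|/s_0$. Integration and the Cauchy--Schwarz inequality give
\[
 |\theta_i-\theta_i^0|
 \le2\sum_j\bigl(1.03|T_j|\nb{v_j}+1.001|T_0||q_j-1|\bigr)
 \le2.1\sqrt\pi\,(\sqrt{S_1}+\sqrt{S_2}).
\]
The squared radial function of $R$ has Lipschitz constant at most $2.01\ell$.
So at the angle $\theta_i(t)$, the squared radial functions of $P$ and $R$
differ by at most $|v_i(t)|+2.01\ell|\theta_i-\theta_i^0|$. Polar integration
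yields
\[
 |P\triangle R|\le1.03\sqrt{\pi S_1}
 +\pi(2.01\ell)(2.1\sqrt\pi)(\sqrt{S_1}+\sqrt{S_2}).
\]
Thus $\mathcal A_n\le.71\sqrt{S_1}+7.5\ell\sqrt{S_2}$. By \eqref{eq:coercive}
and the Cauchy--Schwarz inequality,
\[
 \mathcal A_n^2\le\Bigl(\frac{.71^2}{.1}+\frac{7.5^2}{.115\,\ell}\Bigr)\delta
 \le160n\delta .
\]
All three cases give $\mathcal A_n^2\le200n\delta$.
\end{proof}

\appendix
\section{Where the bound on the number of sides is used}
The numerical estimates follow by substituting $\ell<.016$ in the displayed
formulas. The table lists the three comparisons that limit the range of $n$.
Each fails for small $n$ with the constants proved here.
\begin{center}
\begin{tabular}{@{}lll@{}}\toprule
Step & Requirement & Value at $\ell=.016$\\\midrule
Admissible bases stay in $I$ & $3\sqrt{8\ell^3}\le.02$ & below $.0172$\\
Remainders in Proposition~\ref{prop:tri}(a) & total below $.38-.2$ & at most $.172$\\
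Omitting $Z$ in Proposition~\ref{prop:sum} & $5.03\ell<.11$ & below $.081$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
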